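\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Ph}{\mathcal P}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Lin}{\mathcal L}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newcommand{\pp}{\mathsf p}
\newcommand{\qq}{\mathsf q}
\newcommand{\rr}{\mathsf r}

\title{Polynomial Casimirs, normal forms of inhomogeneous Poisson brackets and multicomponent Harry Dym hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Konyaev described the Poisson brackets that are sums of a non-degenerate bracket of hydrodynamic type and a non-degenerate Darboux--Poisson bracket of odd order $k\geq3$. They come from Frobenius triples if $k=3$, and have constant coefficients if $k\geq5$. We give a short proof of this theorem. Compatibility forces the polynomials in $x$ of degree less than $k$ to be closed under an explicit bilinear operation. Two pairs of monomials and one integration by parts then give the normal form. We also derive Konyaev's description of the multicomponent Harry Dym hierarchies from the classical Miura factorization.

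{\bf MSC classes:} 37K06, 37K10, 37K25, 53D17
\end{abstract}

\section{Introduction}

The idea of the proof is already visible for one field $u(x)$ on the circle. Let us ask when the Hamiltonian operators
$$
\A=g(u)D+a(u)u_x,\quad a=\frac12\frac{\mathrm dg}{\mathrm du},\qquad\text{and}\qquad \B=D^k,\quad k\geq3 \text{ odd},
$$
are compatible. The $\A$-bracket of the functionals $\int\xi(x)u\dx$ and $\int\eta(x)u\dx$ has variational derivative
\begin{equation}\label{scalar}
a(u)\,(\xi\eta'-\xi'\eta).
\end{equation}
The Casimirs of a Poisson bracket are closed under any bracket compatible with it. On the circle the kernel of $D^k$ consists of constants, and this principle says nothing about \eqref{scalar}. But the principle also holds on an interval (Lemma \ref{key}), where the kernel consists of all polynomials of degree less than $k$. So \eqref{scalar} is such a polynomial whenever $\xi$ and $\eta$ are, whatever the function $u(x)$.

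For $\xi=x^2$, $\eta=x^{k-1}$ and constant $u$ we get $(k-3)a(u)x^k$, so $a=0$ unless $k=3$. For $\xi=1$, $\eta=x$ we get $a(u(x))$, so $a$ is constant. Order three is exceptional because the vector fields $\partial_x,x\partial_x,x^2\partial_x$ span a Lie algebra, while no longer list $\partial_x,\dots,x^{k-1}\partial_x$ does. We shall see that the same two substitutions work for any number of fields.

Our setting is that of \cite{kon}. Let $\mathrm M^n$ be a ball with coordinates $u^1,\dots,u^n$. We consider functionals of smooth loops $u\colon\mathbb R/2\pi\mathbb Z\to\mathrm M^n$ given by integrals of differential polynomials. These are polynomials in $u_x,u_{xx},\dots$ whose coefficients are smooth, real or complex, functions of $u$ and $x$. They are graded by the total number of derivatives. Integrals are taken over the circle, $D$ and the prime denote the total $x$-derivative, $\partial_s=\partial/\partial u^s$, and $\delta\Hh$ is the variational derivative of $\Hh$. Repeated indices are summed.

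A skew-adjoint matrix differential operator $\Ph$ is \emph{Hamiltonian} if
$$
\{\mathcal F,\mathcal G\}_\Ph=\int(\delta\mathcal F)_\alpha\,\Ph^{\alpha\beta}(\delta\mathcal G)_\beta\dx
$$
satisfies the Jacobi identity. Two Hamiltonian operators are \emph{compatible} if all their linear combinations are Hamiltonian. In the Jacobi sum the second variations of the three functionals cancel by symmetry, so its value at a loop depends on the functionals only through their variational derivatives at that loop \cite[Section 7.1]{olver}. Hence, as in \cite{kon}, it is enough to test the identity on the linear functionals
$$
\Lin_\xi=\int\xi_\alpha(x)u^\alpha\dx .
$$

By the theorem of Dubrovin and Novikov \cite{dn}, an operator
\begin{equation}\label{A}
\A_g^{\alpha\beta}=g^{\alpha\beta}(u)D+a^{\alpha\beta}_s(u)u^s_x,\qquad\det g\neq0,
\end{equation}
is Hamiltonian if and only if $g$ is a flat contravariant metric and $a^{\alpha\beta}_s=-g^{\alpha m}\Gamma^\beta_{ms}$, where $\Gamma$ is its Levi-Civita connection. The two properties that determine this connection, $\nabla g=0$ and the absence of torsion, read
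\begin{equation}\label{LC}
\partial_sg^{\alpha\beta}=a^{\alpha\beta}_s+a^{\beta\alpha}_s,\qquad
a^{\alpha\beta}_mg^{m\gamma}=a^{\gamma\beta}_mg^{m\alpha}.
\end{equation}
A non-degenerate \emph{Darboux--Poisson} operator $\B_h$ of odd order $k$ is one that equals $h^{\alpha\beta}D^k$ in some coordinates, with $h$ constant, symmetric and invertible. Affine changes preserve this form, so these \emph{Darboux coordinates} are exactly the flat coordinates of the metric $h$.

Konyaev \cite[Theorem 2.2]{kon} found all Hamiltonian operators $\A_g+\B_h$. This is the central result of \cite{kon}, and the classification of pencils in \cite{bkm} rests on it. The case $k=3$ is due independently to Lorenzoni and Vitolo \cite{lv}. If the $a^{\alpha\beta}_s$ are assumed to be constant, the question becomes one about cocycles of the Lie algebras of Gelfand--Dorfman \cite{gd} and Balinskii--Novikov \cite{bn}. In particular, the sufficiency of the conditions was known earlier, see \cite{bn,ss}. Recently Lorenzoni, Opanasenko and Vitolo \cite{lov1,lov2} solved a more general problem in orders two and three, with nonlocal tails and without Darboux coordinates.

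The arguments in \cite{kon,lov1,lov2} bring the Schouten bracket to a canonical form by repeated integration by parts, and then solve the system formed by its coefficients. The contribution of this note is to avoid both the expansion and the system. The closure property of Casimirs that replaces them is standard, and underlies for instance the bihamiltonian reduction of \cite{cmp}. Our point is to apply it on an interval, to Casimirs that depend polynomially on $x$.

We also reprove the description of the Harry Dym hierarchies \cite[Theorem 2.4]{kon}. Here we claim no new idea. We replace the computation in \cite{kon} by the factorization attached to the Miura--Gardner map \cite{mgk,kw}. The Miura map for Frobenius algebras goes back to \cite{bn}, see \cite[Section 9]{str}. For the Riccati approach to the scalar Harry Dym hierarchy see \cite{psz}.

Section \ref{main} contains the statements, and Sections \ref{proof1} and \ref{proof2} the proofs. The Appendix supplies the linear algebra for Section \ref{proof2}. No result of \cite{kon} is used.

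\section{Main results}\label{main}

\begin{Theorem}[{\cite[Theorem 2.2]{kon}}]\label{t1}
Let $\A_g$ be a Hamiltonian operator \eqref{A} and $\B_h$ a non-degenerate Darboux--Poisson operator of odd order $k\geq3$, both written in Darboux coordinates of $\B_h$. Then $\A_g+\B_h$ is Hamiltonian if and only if $\A_g$ and $\B_h$ are compatible, and this happens exactly in the following cases.
\begin{itemize}
\item[$k\geq5$:] The entries of $g$ are constant, so that $\A_g+\B_h=hD^k+gD$.
\item[$k=3$:] One has $g^{\alpha\beta}=2(b^{\alpha\beta}+a^{\alpha\beta}_su^s)$, where the constants $a^{\alpha\beta}_s$, $b^{\alpha\beta}$, $h^{\alpha\beta}$ are symmetric in $\alpha,\beta$ and
\begin{equation}\label{triple}
a^{\alpha\beta}_mb^{m\gamma}=a^{\gamma\beta}_mb^{m\alpha},\qquad
a^{\alpha\beta}_ma^{m\gamma}_s=a^{\gamma\beta}_ma^{m\alpha}_s,\qquad
a^{\alpha\beta}_mh^{m\gamma}=a^{\gamma\beta}_mh^{m\alpha}.
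\end{equation}
The operators are then
\begin{equation}\label{normal}
\A_g^{\alpha\beta}=2(b^{\alpha\beta}+a^{\alpha\beta}_su^s)D+a^{\alpha\beta}_su^s_x,\qquad
\B_h^{\alpha\beta}=h^{\alpha\beta}D^3.
\end{equation}
\end{itemize}
Moreover, any symmetric constants satisfying \eqref{triple} define by \eqref{normal} a compatible pair of Hamiltonian operators. Thus flatness of $g$ is not an extra condition on them.
\end{Theorem}

Define the product of two covectors by
\begin{equation}\label{star}
(\pp\star\qq)_s=a^{\alpha\beta}_s\pp_\alpha\qq_\beta .
\end{equation}
The conditions for $k=3$ say that $\star$ is commutative and associative, and that $b$ and $h$ are invariant: $h(\pp\star\qq,\rr)=h(\pp,\qq\star\rr)$, and likewise for $b$. When both forms are non-degenerate, $(a,b,h)$ is called a \emph{Frobenius triple}. This is so if the origin lies in $\mathrm M^n$, as then $2b=g(0)$. The algebra need not have a unity.

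In arbitrary coordinates the criterion reads as follows, cf.\ \cite[Corollary 2.1]{kon}.

\begin{Corollary}\label{cor}
Let $\bar\nabla$ be the Levi-Civita connection of $h$, with symbols $\bar\Gamma$, and put $S^{\alpha\beta}_s=g^{\alpha m}(\Gamma^\beta_{ms}-\bar\Gamma^\beta_{ms})$. For $k\geq5$ the operator $\A_g+\B_h$ is Hamiltonian if and only if $S=0$. For $k=3$ it is Hamiltonian if and only if $\bar\nabla S=0$ and $S^{\alpha\beta}_mh^{m\gamma}$ is totally symmetric. In that case $a=-S$ satisfies all of \eqref{triple}.
\end{Corollary}

Now fix a Frobenius triple and the operators \eqref{normal}. A \emph{Harry Dym hierarchy} is a sequence of functionals $\Hh_1,\Hh_2,\dots$ such that
\begin{equation}\label{hd}
\A_g\,\delta\Hh_1=0,\qquad \A_g\,\delta\Hh_{i+1}=\B_h\,\delta\Hh_i,\quad i\geq1.
\end{equation}
Its flows are $u_{t_i}=\A_g\,\delta\Hh_{i+1}$. Let $b_{\alpha\beta}$ be the inverse of $b^{\alpha\beta}$, and put
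$$
c^\beta_{ps}=\tfrac12b_{pm}a^{m\beta}_s,\qquad r^\beta_p=\tfrac12h^{\beta m}b_{mp}.
$$
Let $l$ be a \emph{good square root} of $r$, that is, a complex polynomial in $r$ with $l^2=r$. One exists, by Hermite interpolation of $\sqrt t$ at the eigenvalues of the invertible matrix $r$. Finally, let $v_1(u)$ be a smooth solution of $u^\beta=v_1^\beta+\frac12c^\beta_{ps}v_1^pv_1^s$ on a ball. Near $u=0$ the inverse function theorem provides one.

\begin{Theorem}[{\cite[Theorem 2.4]{kon}}]\label{t2}
The function $v_1$ extends uniquely to a formal solution $v=v_1+v_2+\dots$ of
\begin{equation}\label{ric}
u^\beta=v^\beta+\tfrac12c^\beta_{ps}v^pv^s+l^\beta_sv^s_x
\end{equation}
in which $v_i$ is a homogeneous differential polynomial of degree $i-1$, possibly zero. The functionals $\Hh^\alpha_i=\int v^\alpha_{2i-1}\dx$ have the following properties.
\begin{enumerate}
\item For each $\alpha$ they form a Harry Dym hierarchy.
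\item All flows of these $n$ hierarchies commute and conserve every $\Hh^\alpha_i$.
\item Let $\Hh_i$ be any Harry Dym hierarchy whose densities for $i\geq2$ are zero or homogeneous of positive degree. Then there are unique constants $\kappa_0,\dots,\kappa_n$ such that $\Hh_1=\kappa_0+\kappa_\alpha\Hh^\alpha_1$ and $\Hh_i=\kappa_\alpha\Hh^\alpha_i$ for $i\geq2$.
\item If the algebra has a unity, all of the above holds for the equation $u^\beta=\frac12c^\beta_{ps}v^pv^s+l^\beta_sv^s_x$ and the operator $\A_g^{\alpha\beta}=2a^{\alpha\beta}_su^sD+a^{\alpha\beta}_su^s_x$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The indices in the multicomponent recursion are misprinted in \cite{kon}; our \eqref{hd} follows the scalar recursion given there. The hypothesis of item 3 covers both the degree $2i-1$ printed in \cite{kon} and the degree $2i-2$ of $v_{2i-1}$. $\blacksquare$
\end{Remark}

\section{Proof of Theorem \ref{t1} and Corollary \ref{cor}}\label{proof1}

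We work in Darboux coordinates and write $\A=\A_g$, $\B=\B_h$. Define $\star$ by \eqref{star}, using the coefficients of \eqref{A}. For now it depends on the point $u$.

For covector-valued functions $\xi(x),\eta(x)$, let $[\xi,\eta]$ be the variational derivative of
$$
\{\Lin_\xi,\Lin_\eta\}_\A=\int\big(g^{\alpha\beta}\xi_\alpha\eta'_\beta+a^{\alpha\beta}_mu^m_x\xi_\alpha\eta_\beta\big)\dx .
$$
The Euler--Lagrange formula and the first identity in \eqref{LC} give
\begin{equation}\label{br}
\begin{aligned}
{[\xi,\eta]}_s&=(\partial_sg^{\alpha\beta})\xi_\alpha\eta'_\beta+(\partial_sa^{\alpha\beta}_m)u^m_x\xi_\alpha\eta_\beta-D\big(a^{\alpha\beta}_s\xi_\alpha\eta_\beta\big)\\
&=(\eta'\star\xi-\xi'\star\eta)_s+\big(\partial_sa^{\alpha\beta}_m-\partial_ma^{\alpha\beta}_s\big)u^m_x\xi_\alpha\eta_\beta .
\end{aligned}
\end{equation}
The $\B$-bracket of two linear functionals is a constant. So the Jacobi sum of $\lambda\A+\mu\B$ on $\Lin_\xi,\Lin_\eta,\Lin_\zeta$ equals $\lambda^2J_\A+\lambda\mu J_\B$, where
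\begin{equation}\label{J}
J_\A=\cyc\int[\xi,\eta]_\alpha\,\A^{\alpha\beta}\zeta_\beta\dx,\qquad
J_\B=\cyc\int h\big([\xi,\eta],\zeta^{(k)}\big)\dx,
\end{equation}
and the sums run over cyclic permutations of $\xi,\eta,\zeta$. Since $\A$ is Hamiltonian, $J_\A=0$. Thus compatibility and the Hamiltonian property of $\A+\B$ both mean that $J_\B\equiv0$, that is, $J_\B$ vanishes for all $\xi,\eta,\zeta$ and all loops $u$.

\begin{Lemma}\label{key}
Assume $J_\B\equiv0$. If the restrictions of $\xi$ and $\eta$ to the interval $I=(0,1)$ are polynomials in $x$ of degree less than $k$, then so is the restriction of $[\xi,\eta]$, along every loop $u$.
\end{Lemma}

\begin{proof}
Take $\zeta$ supported in $I$. Then $[\eta,\zeta]$ and $[\zeta,\xi]$ are supported in $I$, where $\xi^{(k)}=\eta^{(k)}=0$. Only one term of $J_\B$ survives, and
$$
0=\int h\big([\xi,\eta],\zeta^{(k)}\big)\dx=(-1)^k\int h\big([\xi,\eta]^{(k)},\zeta\big)\dx .
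$$
As $\zeta$ is arbitrary and $h$ is non-degenerate, $[\xi,\eta]^{(k)}=0$ on $I$.
\end{proof}

Every polynomial on $I$ extends smoothly to the circle, so the lemma applies to any two polynomials of degree less than $k$. In Steps 1 and 2 we assume $J_\B\equiv0$. The letters $\pp,\qq,\rr$ denote arbitrary constant covectors.

\medskip
\textbf{Step 1: the pair $x^2$, $x^{k-1}$.} Along a constant loop, \eqref{br} gives
$$
[x^2\pp,\,x^{k-1}\qq]=\big((k-1)\,\qq\star\pp-2\,\pp\star\qq\big)x^k .
$$
By the lemma, at every point of $\mathrm M^n$,
\begin{equation}\label{comm}
(k-1)\,\qq\star\pp=2\,\pp\star\qq .
\end{equation}
Using this twice we get $(k-1)^2\,\pp\star\qq=4\,\pp\star\qq$. If $k>3$, then $a=0$, and $g$ is constant by \eqref{LC}. Conversely, constant $g$ gives $a=0$ and $J_\B\equiv0$. This settles the case $k\geq5$.

From now on $k=3$, and \eqref{comm} says that $\star$ is commutative. Then $a^{\alpha\beta}_s=\frac12\partial_sg^{\alpha\beta}$ by \eqref{LC}, so the last term of \eqref{br} vanishes. Along every loop,
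\begin{equation}\label{witt}
[\xi,\eta]=\xi\star\eta'-\xi'\star\eta .
\end{equation}

\textbf{Step 2: the pair $1$, $x$.} By \eqref{witt}, $[\pp,x\qq]$ is the product $\pp\star\qq$ taken at the point $u(x)$. By the lemma it is a polynomial on $I$. Given two points of $\mathrm M^n$, choose a loop that rests at the first for $0<x<\frac13$ and passes through the second at $x=\frac23$. The polynomial is constant on $(0,\frac13)$, hence on $I$, so the products at the two points agree.

Thus the $a^{\alpha\beta}_s$ are constant and $g^{\alpha\beta}=2(b^{\alpha\beta}+a^{\alpha\beta}_su^s)$. The second identity in \eqref{LC} is now affine in $u$. Its constant and linear parts are the first two conditions in \eqref{triple}.

\medskip
\textbf{Step 3: invariance of $h$.} We show that, for a constant commutative product, $J_\B\equiv0$ if and only if $h$ is invariant. For such a product \eqref{witt} holds, so $[\xi,\eta]'=\xi\star\eta''-\xi''\star\eta$. Integrate by parts once and shift the second term cyclically:
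$$
J_\B=\cyc\int h\big(\xi''\star\eta-\xi\star\eta'',\,\zeta''\big)\dx
=\cyc\int\Big(h(\xi''\star\eta,\zeta'')-h(\xi'',\eta\star\zeta'')\Big)\dx .
$$
This vanishes if $h$ is invariant. Conversely, for $\xi=\pp\sin x$, $\eta=\qq$, $\zeta=\rr\sin x$ it equals $\pi\big(h(\pp\star\qq,\rr)-h(\pp,\qq\star\rr)\big)$.

This gives the third condition in \eqref{triple} and completes the proof of necessity. It also gives sufficiency. Indeed, if $g$ has the stated form, the constants $a^{\alpha\beta}_s$ satisfy \eqref{LC}. They are therefore the coefficients of $\A_g$, and $J_\B\equiv0$ by what we have just shown.

\medskip
For the last assertion of the theorem, take any symmetric constants satisfying \eqref{triple}. The operators \eqref{normal} are skew-adjoint, and \eqref{witt} and Step 3 apply to them. It remains to check that $J_\A=0$. By \eqref{triple}, the trilinear forms $T_0(\pp,\qq,\rr)=(\pp\star\qq\star\rr)_su^s_x$ and $T_1(\pp,\qq,\rr)=g(\pp\star\qq,\rr)$ are totally symmetric. The integrand of $J_\A$ is
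$$
\sum_{j=0,1}\ \cyc\Big(T_j(\xi,\eta',\zeta^{(j)})-T_j(\xi',\eta,\zeta^{(j)})\Big),
$$
and for each $j$ the six terms cancel in pairs. Theorem \ref{t1} follows.

The conditions of Corollary \ref{cor} are tensorial, and $S=-a$ in Darboux coordinates. There they say that $a=0$ for $k\geq5$, and that $\star$ is constant and commutative with $h$ invariant for $k=3$. These are the criteria found in Steps 1--3. \qed

\begin{Remark}
Lemma \ref{key} and Step 1 use neither the parity of $k$ nor the symmetry of $h$. So for even $k\geq4$ and a constant invertible skew-symmetric $h$, it is also true that $\A_g$ is compatible with $hD^k$ if and only if $g$ is constant. $\blacksquare$
\end{Remark}

\section{Proof of Theorem \ref{t2}}\label{proof2}

Let $V=\mathbb C^n$ with the product $(yz)^\beta=c^\beta_{ps}y^pz^s$ and the bilinear form $\langle y,z\rangle=\frac12b_{ps}y^pz^s$. Identify covectors with vectors by $(\iota\xi)^\beta=2b^{\beta m}\xi_m$, so that $\langle\iota\xi,z\rangle=\xi_sz^s$. By Proposition \ref{alg}, the algebra $V$ is commutative and associative, $l(yz)=(ly)z$, and $l$ and all multiplication operators are self-adjoint and commute. If $U$ denotes multiplication by $u$, the definitions of $c$ and $r$ turn \eqref{normal} into
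$$
\A\,\iota^{-1}=(\Id+2U)D+U_x,\qquad \B\,\iota^{-1}=l^2D^3 .
$$

We record the degree by a formal parameter $\lambda$. Then $v=\sum_{i\geq1}\lambda^{i-1}v_i$, and \eqref{ric} becomes
\begin{equation}\label{ric2}
u=v+\tfrac12v^2+\lambda\,lv_x .
\end{equation}
Define operators $W$ and $W_1$ by $Wy=y+vy$ and $W_1y=y+v_1y$. Differentiating $u=v_1+\frac12v_1^2$ gives $W_1\,\partial v_1/\partial u=\Id$, so $W_1$ is invertible. The higher terms of \eqref{ric2} read
$$
W_1v_i=-l(v_{i-1})_x-\tfrac12\sum_{j=2}^{i-1}v_jv_{i+1-j},\qquad i\geq2.
$$
They determine $v_i$ uniquely, and it is homogeneous of degree $i-1$.

\medskip
\textbf{Item 1.} By \eqref{ric2}, $\Id+2U=W^2+2\lambda lW_x$. This gives the Miura factorization
\begin{equation}\label{miura}
\begin{aligned}
(W+\lambda lD)\circ D\circ(W-\lambda lD)&=(W^2+2\lambda lW_x)D+(WW_x+\lambda lW_{xx})-\lambda^2l^2D^3\\
&=(\A-\lambda^2\B)\,\iota^{-1}.
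\end{aligned}
\end{equation}
Fix a constant covector $\kappa$ and put $\Hh=\int\kappa_\alpha v^\alpha\dx$. Since $W_1$ is invertible, the equation
\begin{equation}\label{grad}
(W-\lambda lD)\,y=\iota\kappa
\end{equation}
has a unique solution $y$ among power series in $\lambda$ with differential polynomial coefficients. By \eqref{ric2}, the variations of $u$ and $v$ are related by $\dot u=(W+\lambda lD)\dot v$. Hence
$$
\dot\Hh=\int\langle(W-\lambda lD)y,\dot v\rangle\dx=\int\langle y,(W+\lambda lD)\dot v\rangle\dx=\int\langle y,\dot u\rangle\dx,
$$
that is, $y=\iota\,\delta\Hh$. Now \eqref{miura} and \eqref{grad} give $(\A-\lambda^2\B)\,\delta\Hh=(W+\lambda lD)D(\iota\kappa)=0$. The coefficients of the even powers of $\lambda$ are the relations \eqref{hd} for $\kappa_\alpha\Hh^\alpha_i$.

\medskip
\textbf{Item 2.} This is the usual Lenard--Magri argument. With $\Hh^\beta_0=0$, relations \eqref{hd} and skew-symmetry give
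$$
\{\Hh^\alpha_i,\Hh^\beta_j\}_\A=\{\Hh^\alpha_i,\Hh^\beta_{j-1}\}_\B=\{\Hh^\alpha_{i+1},\Hh^\beta_{j-1}\}_\A=\dots=\{\Hh^\alpha_{i+j},\Hh^\beta_0\}_\A=0 .
$$
So every flow conserves every $\Hh^\alpha_i$. The flows commute by the Jacobi identity for $\A$, which holds by Theorem \ref{t1}.

\medskip
\textbf{Item 3.} At $\lambda=0$, formulas \eqref{miura} and \eqref{grad} become
$$
\A\,\iota^{-1}=W_1\circ D\circ W_1,\qquad W_1\,\iota\,\delta(\kappa_\alpha\Hh^\alpha_1)=\iota\kappa .
$$
A differential polynomial $f$ with $Df=0$ is constant: if $u_{x^j}$, $j\geq0$, were the highest derivative in $f$, then $Df$ would depend on $u_{x^{j+1}}$. So $\A\,\delta\mathcal F=0$ implies that $W_1\,\iota\,\delta\mathcal F$ is a constant vector $\iota\kappa$. Therefore the Casimirs of $\A$ are exactly the functionals $\kappa_0+\kappa_\alpha\Hh^\alpha_1$, and the constants are unique.

In particular $\Hh_1$ has this form. Subtract $\kappa_\alpha\Hh^\alpha_i$ from each $\Hh_i$, and $\kappa_0$ from $\Hh_1$. We get a hierarchy with $\Hh_1=0$ whose members all vanish on constant loops. If $\Hh_i=0$, then $\Hh_{i+1}$ is a Casimir of $\A$, so it has the form $\int f(u)\dx$. Evaluating on constant loops gives $f=0$. By induction the whole hierarchy is zero.

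\medskip
\textbf{Item 4.} By Proposition \ref{alg}, $V$ has a unity $e$. Put $\tilde u=u+\frac12e$ and $\tilde v=v+e$. Then \eqref{ric} becomes $\tilde u=\frac12\tilde v^2+l\tilde v_x$, and $\A\,\iota^{-1}$ becomes $2\tilde UD+\tilde U_x$. The operator $\B$ is unchanged, and the functionals change only by constants added to the $\Hh^\alpha_1$. \qed

\section{Appendix: the algebra dual to a Frobenius triple}

We keep the notation of Section \ref{proof2}, and extend all products and forms complex bilinearly. The following facts also appear in \cite[Section 6]{kon}.

\begin{Proposition}\label{alg}
The map $\iota$ is an isomorphism from the algebra of covectors with the product $\star$ onto $V$, and the form $\langle\cdot,\cdot\rangle$ is invariant. Every polynomial $l$ in $r$ is self-adjoint and satisfies $l(yz)=(ly)z$.
\end{Proposition}

\begin{proof}
Let $y=\iota\xi$ and $z=\iota\eta$. Since $a^{\alpha\beta}_sb^{s\gamma}$ is totally symmetric,
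$$
(yz)^\beta=2a^{\alpha\beta}_sb^{s\gamma}\xi_\alpha\eta_\gamma=2b^{\beta s}a^{\alpha\gamma}_s\xi_\alpha\eta_\gamma=\big(\iota(\xi\star\eta)\big)^\beta .
$$
Also $\langle y,z\rangle=2b(\xi,\eta)$ and $\langle ry,z\rangle=h(\xi,\eta)$, so both of these forms on $V$ are symmetric and invariant. Hence $r$ is self-adjoint, and
$$
\langle r(yz),w\rangle=\langle ry,zw\rangle=\langle(ry)z,w\rangle\qquad\text{for all }w\in V,
$$
which gives $r(yz)=(ry)z$. Both properties pass to powers of $r$ and to their linear combinations.
\end{proof}

\end{document}
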